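\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{propE}{Proposition E}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\step}{\mathrm{step}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\tilde{p}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

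\title[Graded orbits and Hausdorff dimension]{Nonnegative Ricci curvature, graded orbits,\\ and Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an open manifold with $\Ric\ge 0$. We show that in almost every equivariant asymptotic cone of its universal cover, with respect to any scale-invariant probability measure, the limit orbit of $\pi_1(M)$ is a graded nilpotent Lie group whose weights are Hausdorff dimensions of $\R$-orbits. Neither a bound on the escape rate nor finite generation is assumed. Averaged over scales, the Hausdorff dimension of the orbit equals the growth exponent of the covering action. For a finitely generated group, partial sums of the weights are on average at least the partial sums of the weights of the lower central series, and these bounds are sharp for every torsion-free nilpotent group. When the escape rate is not $1/2$, the first of them gives Pan's theorem on nilpotency step and Hausdorff dimension.
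\end{abstract}

\maketitle
\tableofcontents
\parskip=4pt plus 1pt

\section{Introduction}

An isometric $\R$-orbit in a Ricci limit space can have Hausdorff dimension larger than one. Pan and Wei \cite{PW} found such orbits by blowing down the universal cover $\tM$ of an open manifold $M$ with $\Ric\ge0$. Pan \cite{Pan} then proved that nilpotency of the fundamental group forces them to appear. For a subgroup $\Gamma$ of $\pi_1(M,p)$, let $\Omega(\tM,\Gamma)$ be the set of equivariant asymptotic cones, that is, of limits
$$(r_i^{-1}\tM,\tp,\Gamma)\overset{GH}\longrightarrow (Y,y,G),\qquad r_i\to\infty.$$
The group $\Gamma$ is virtually nilpotent by Kapovitch--Wilking \cite{KW}. We write $\step(\Gamma)$ for the least nilpotency step of a subgroup of finite index. Pan's theorem \cite[Theorem A]{Pan} assumes that $\Gamma=\pi_1(M,p)$ is infinite and that the escape rate $E(M,p)$ is not $1/2$. It concludes that
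\begin{itemize}
\item[(i)] every limit orbit $Gy$ is a simply connected nilpotent Lie group of step at most $\step(\Gamma)$;
\item[(ii)] in some cone, $G$ has a closed $\R$-subgroup $L$ with $\dimH(Ly)\ge\step(\Gamma)$.
\end{itemize}

The model for this result is Pansu's theorem on word metrics \cite{Pansu}, which says considerably more. Suppose that $\Gamma$ is finitely generated of rank (Hirsch length) $k$. Let $\mathcal N$ be a torsion-free nilpotent subgroup of finite index, with lower central series $\mathcal N=\zeta_0\supseteq\zeta_1\supseteq\cdots$. The \emph{Carnot weights}
$$\step(\Gamma)=w_1\ge w_2\ge\dots\ge w_k$$
of $\Gamma$ are obtained by listing each integer $i$ exactly $\rank(\zeta_{i-1}/\zeta_i)$ times. The asymptotic cone of a word metric on $\Gamma$ is a $k$-dimensional graded group with these weights. Each weight is the Hausdorff dimension of a one-parameter subgroup. Their sum is both the Hausdorff dimension of the cone and the growth degree of $\Gamma$.

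We address two questions. How much of this finer picture holds for open manifolds? And what remains true without the escape rate condition? For the second question, the counterexamples of Bru\`e--Naber--Semola to the Milnor conjecture show that (i) can fail in some cones \cite[Section 2.2.4]{BNS}. We prove that such cones are negligible, and that almost all cones have the following structure.

\begin{defn}\label{def_graded}
The orbit $Gy$ is \emph{graded} if the following hold.\\
(a) The identity component $G_0$ acts transitively on $Gy$ with normal isotropy subgroup, and the quotient group, identified with $Gy$, is a simply connected nilpotent Lie group.\\
(b) Its Lie algebra is a finite direct sum $\bigoplus_\lambda V_\lambda$, indexed by real numbers $\lambda\ge1$, with $[V_\lambda,V_{\lambda'}]\subseteq V_{\lambda+\lambda'}$.\\
(c) For $v=\sum v_\lambda$ put $\|v\|=\max_\lambda|v_\lambda|^{1/\lambda}$, where $|\cdot|$ is any norm. Then
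$$d(\exp(v)y,y)=\|v\|^{1+o(1)}\quad\text{both as } v\to0 \text{ and as } v\to\infty.$$
The \emph{weights} $\lambda_1\ge\lambda_2\ge\cdots$ of $Gy$ are obtained by listing each $\lambda$ exactly $\dim V_\lambda$ times.
\end{defn}

Condition (c) determines the subspaces $V_\lambda$, so the weights are invariants of the cone.

Rescaling defines a flow $\phi_s(Y,y,G)=(e^{-s}Y,y,G)$ on the compact space $\Omega(\tM,\Gamma)$. An \emph{invariant measure} is a Borel probability measure preserved by this flow. The basic examples are the \emph{scale distributions}, which are the weak limits of the averages
\begin{equation}\label{eq_scale}
\frac1{b_i}\int_0^{b_i}\mathrm{Dirac}_{(e^{-s}\tM,\tp,\Gamma)}\,ds,\qquad b_i\to\infty.
\end{equation}
Every sequence $b_i\to\infty$ has a subsequence along which such a limit exists.

\begin{thmA}
Let $(M,p)$ be an open manifold with $\Ric\ge0$, let $\Gamma$ be any subgroup of $\pi_1(M,p)$, and let $\nu$ be any invariant measure on $\Omega(\tM,\Gamma)$. Then $\nu$-almost every $(Y,y,G)$ has the following properties.\\
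(1) The orbit $Gy$ is graded, and $\step(Gy)\le\step(\Gamma)$.\\
(2) For each nonzero $v\in V_\lambda$, the curve $\exp(\R v)y$ is the orbit of a closed $\R$-subgroup $L$ of $G$, and $\dimH(Ly)=\lambda$. Moreover, $\dimH(Gy)=\sum_\lambda\lambda\dim V_\lambda$.\\
(3) The subspace $V_1$ is central, and $\exp(V_1)y$ is a Euclidean factor of $Y$.
\end{thmA}

The next theorem ties the weights to the group. We write $\Gamma(R)=\{\gamma\in\Gamma\mid d(\gamma\tp,\tp)\le R\}$.

\begin{thmB}
Let $M$ and $\Gamma$ be as in Theorem A, and let $\nu$ be the scale distribution along a sequence $b_i\to\infty$.\\
(1) We have
$$\int\dimH(Gy)\,d\nu=\lim_{i\to\infty}\frac{\log\#\Gamma(e^{b_i})}{b_i}.$$
(2) Suppose that $\Gamma$ is finitely generated of rank $k$, and put $\delta=\dim(Gy)-k$. Then $\delta\ge0$ almost everywhere, and
$$\int(\lambda_1+\dots+\lambda_{j+\delta})\,d\nu\ \ge\ w_1+\dots+w_j\qquad\text{for all } j=1,\dots,k.$$
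(3) The supremum of $\dimH(Gy)$ over $\Omega(\tM,\Gamma)$ is attained at a cone with graded orbit.
\end{thmB}

The excess dimension $\delta$ vanishes under Pan's hypothesis. In fact, the obvious necessary condition for (i) is sufficient, and it determines the dimension of the orbit.

\begin{thmC}
Let $M$ and $\Gamma$ be as in Theorem A. Suppose that $Gy$ is connected for every $(Y,y,G)\in\Omega(\tM,\Gamma)$; this holds if $\Gamma=\pi_1(M,p)$ and $E(M,p)\ne1/2$. Then $\Gamma$ is finitely generated. For every subgroup $\Lambda\le\Gamma$ and every $(Y,y,H)\in\Omega(\tM,\Lambda)$, the orbit $Hy$ is a simply connected nilpotent Lie group with
$$\dim(Hy)=\rank(\Lambda),\qquad \step(Hy)\le\step(\Lambda).$$
In particular, Theorem B(2) holds with $\delta=0$.
\end{thmC}

Theorem C contains (i). The case $j=1$, $\delta=0$ of Theorem B(2) reads $\int\lambda_1\,d\nu\ge\step(\Gamma)$. So the bound in (ii) holds on average over all scales, and it is the first of $k$ inequalities. With no condition on the escape rate, the theorems give the following.

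\begin{corD}
Let $M$ be an open manifold with $\Ric\ge0$, and let $\Gamma$ be a finitely generated subgroup of $\pi_1(M)$ with $\step(\Gamma)=l\ge2$. Each of the following holds in some $(Y,y,G)\in\Omega(\tM,\Gamma)$ with graded orbit.\\
(1) $G$ has a closed subgroup $L\cong\R^q$ with $q\le1+\delta$ and $\dimH(Ly)\ge l$.\\
(2) $G$ has a closed $\R$-subgroup $L$ with $\dimH(Ly)\ge l/(1+\delta)$.\\
(3) $\dimH(Gy)\ge w_1+\dots+w_k\ge 1+l(l+1)/2$.
\end{corD}

When $\delta>0$, we do not claim that a single $\R$-orbit has dimension at least $l$. The next statement shows in what sense Theorems A and B are optimal.

\begin{propE}
In each case below there is an open manifold $(M,p)$ with $\Ric\ge0$, $E(M,p)<1/2$ and $\pi_1(M)=\Gamma$ that has the stated property.\\
(1) Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $\mathsf N$, whose Lie algebra has a grading as in Definition \ref{def_graded}(b) with $V_1$ central. Every limit orbit is graded, and is isomorphic to $\mathsf N$ as a graded group.\\
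(2) Let $\Gamma$ be a finitely generated torsion-free nilpotent group. Every limit orbit is graded, with $\lambda_j=w_j$ for all $j$.\\
(3) Let $\Gamma$ be the product of two copies of the integer Heisenberg group. Some limit orbit is not graded, and $\lambda_2<w_2$ almost everywhere for every scale distribution.
\end{propE}

By (1), among groups that admit lattices, Theorem A lists all the restrictions on the graded group. By (2), the inequalities in Theorem B(2) can all be equalities at once. By (3), even when $E(M,p)<1/2$, one cannot replace ``almost every'' by ``every'' in Theorem A, or partial sums by single weights in Theorem B(2).

\begin{rems}
(1) If a cone as in Theorem A has $\step(Gy)\ge2$, then $\lambda_1>\step(Gy)$, because a nonzero iterated bracket of homogeneous vectors has no entry from $V_1$. In particular, a non-abelian Carnot group with its Carnot weights is almost never the limit orbit. This differs from the case of word metrics.

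(2) Theorem B(1) has two close predecessors. Pan and Ye \cite[Proposition 4.2]{PY} proved that $\dimH(Gy)=D$ in every cone if $\#\Gamma(R)$ is comparable to $R^D$. Ye \cite[Proposition 2.2]{Ye} proved, with no further assumption, that some limit orbit has lower box dimension at least the upper growth exponent of $\#\Gamma(R)$. His result gives the inequality in Corollary D(3) for box dimension, without information on the structure of the orbit.

(3) The inequality $\dim(Gy)\ge\rank(\Gamma)$ is due to Navarro, Pan and Zhu \cite[Lemma 5.2]{NPZ}, who prove it for every cone. Their paper uses (ii) to bound the dimension of $M$ from below when $M$ has sublinear diameter growth.

(4) The proof of Theorem A does not use discreteness. It applies to any closed nilpotent group of isometries of a complete manifold with $\Ric\ge0$; compare \cite[Theorem D]{Pan}.
\end{rems}

\noindent\textbf{Outline of the proof.} A disconnected orbit singles out a length, the distance between components. So does an orbit that contains a torus. No probability measure on $(0,\infty)$ is scale-invariant, so almost every orbit is connected and simply connected (Section \ref{sec_orbits}). Theorem C is proved in the same section by induction on the rank, independently of the distance gaps and the critical rescaling argument of \cite{Pan}.

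In Section \ref{sec_grading} we choose, for each cone, a basis of the Lie algebra of $Gy$ that fits the unit ball. Rescaling then gives a linear cocycle. We have no uniform control on the shape of the balls, and so no bound on the inverse of this cocycle. The main observation is that the cocycle is nevertheless log-integrable, because the logarithm of its determinant differs from a bounded function by a coboundary. The Oseledets splitting of the cocycle is the grading. In Section \ref{sec_dim} we compute the mean dimension by counting orbit points, and apply the result to a chain of subgroups of $\Gamma$.

The use of invariant measures of a rescaling flow is borrowed from the work of Furstenberg \cite{Fur} and Hochman \cite{Hoc} on fractal measures. For groups with an exact dilation, the existence of a grading goes back to Siebert \cite{Sie}; see also \cite{LN}.

\section{Preliminaries}

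\subsection{Equivariant asymptotic cones and invariant measures}

By a \emph{covering action} $(X,x,\Gamma)$ we mean a pointed complete $n$-manifold with $\Ric\ge0$, together with a group of isometries that acts freely and properly discontinuously. We write $|\gamma|=d(\gamma x,x)$ and $\omega_s=(e^{-s}X,x,\Gamma)$. The sets $\Gamma(R)$ and $\Omega=\Omega(X,\Gamma)$ are defined as before.

We use the following standard facts about equivariant Gromov--Hausdorff convergence \cite{FY}. The spaces $\Omega$ and $\overline\Omega=\Omega\cup\{\omega_s\mid s\ge0\}$ are compact and metrizable, and rescaling is continuous. If $(Y_i,y_i,G_i)\to(Y,y,G)$, then each element of $G$ is a limit of elements of $G_i$, and each sequence $g_i\in G_i$ with $d(g_iy_i,y_i)$ bounded subconverges to an element of $G$. Limits respect products, and $Y_i/G_i\to Y/G$. The same statements hold for finitely many groups at once, and we then speak of \emph{joint cones}.

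The isometry group of each cone is a Lie group \cite{CN}, and it acts properly. By volume comparison, all the spaces above are \emph{doubling}: a subset of a ball of radius $2R$ is covered by at most $C(n)$ open balls of radius $R$ centered in the subset. In particular,
\begin{equation}\label{eq_doubling}
\#\Gamma(2R)\le C(n)\,\#\Gamma(R)\qquad\text{for all }R>0.
\end{equation}

\begin{lem}\label{lem_measure}
Let $0\le a_i<b_i$ with $b_i-a_i\to\infty$. Let $\nu_i$ be the image of normalized Lebesgue measure on $[a_i,b_i]$ under $s\mapsto\omega_s$. Then $\nu_i$ subconverges weakly to an invariant measure on $\Omega$.
\end{lem}

\begin{proof}
A subsequence converges on the compact space $\overline\Omega$. For each $S$, the limit gives full measure to the closed set $\Omega\cup\{\omega_s\mid s\ge S\}$, so it is supported in $\Omega$. It is invariant because $(\phi_t)_*\nu_i-\nu_i$ has total variation at most $2t/(b_i-a_i)$ for $t\ge0$.
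\end{proof}

\begin{lem}\label{lem_index}
Let $\mathcal N\le\Gamma$ have finite index.\\
(1) In every joint cone $(Y,y,G,G')$ of $\Gamma$ and $\mathcal N$, we have $Gy=G'y$ and $G_0=G'_0$.\\
(2) Every invariant measure on $\Omega(X,\Gamma)$ is the image of an invariant measure on the space of joint cones.
\end{lem}

\begin{proof}
(1) Fixed coset representatives subconverge to elements $g_1,\dots,g_m$ that fix $y$, and $G=\bigcup_jG'g_j$. Thus the orbits agree, and the closed subgroup $G'$ has finite index in $G$.

(2) The forgetful map is a continuous equivariant surjection of compact metric spaces. Lift the measure in any way, average the lift along the flow, and take a weak limit.
\end{proof}

Our conclusions about a cone involve only $Y$, $Gy$ and $G_0$. So in Theorems A and C we may replace $\Gamma$ by a nilpotent subgroup of finite index and least step. Almost everywhere statements and measurability descend along the forgetful map, by inner regularity and Lusin's theorem.

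\subsection{Nilpotent groups}

We need the following facts; see \cite[Section 11.2]{HN} and \cite[Section 2.2]{Pan}. In a nilpotent Lie group $G$, every compact subgroup commutes with $G_0$. If $G$ is connected, then the elements that lie in compact subgroups form a central torus, and this torus is trivial exactly when $G$ is simply connected. In that case $\exp$ is a diffeomorphism and carries Lebesgue measure to Haar measure.

\begin{lem}\label{lem_group}
Let $(Y,y,G)$ be a cone with $G$ nilpotent and $Gy$ connected. Then the isotropy subgroup $G_y$ is normal, and
$$Gy=G/G_y=G_0/(G_0\cap G_y)$$
is a connected nilpotent Lie group with a proper left-invariant distance. For each closed subgroup $H\le G$, the orbit $Hy$ is a closed subgroup of $Gy$.
\end{lem}

\begin{proof}
The $G_0$-orbits in $Gy$ are open, so $Gy=G_0y$. The compact group $G_y$ commutes with $G_0$ and therefore fixes $Gy$ pointwise. Thus it is the kernel of the action on $Gy$. The remaining assertions follow from properness of the action.
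\end{proof}

A limit of nilpotent groups of step at most $l$ has step at most $l$. This gives the step inequalities in Theorems A and C.

\begin{lem}\label{lem_chain}
Let $(X,x,\Gamma)$ be a covering action, with $\Gamma$ finitely generated and virtually nilpotent of rank $k$. There are finitely generated nilpotent subgroups $\{e\}=\Lambda_0\le\Lambda_1\le\dots\le\Lambda_k$, each of infinite index in the next, such that $\Lambda_1$ is cyclic, $\Lambda_k$ has finite index in $\Gamma$, and for some $c>0$,
$$\#\Lambda_j(R)\ge cR^{w_1+\dots+w_j}\qquad\text{for all }R\ge1.$$
\end{lem}

\begin{proof}
Let $\mathcal N$ and $\zeta_i$ be as in the introduction. Choose $\gamma_a\in\zeta_{w_a-1}$ so that, for each $i$, the elements with $w_a=i$ project to a maximal independent subset of $\zeta_{i-1}/\zeta_i$. Put $\Lambda_j=\langle\gamma_1,\dots,\gamma_j\rangle$. The vectors $\log\gamma_a$ form a basis of the Malcev Lie algebra of $\mathcal N$, and the initial segments of this basis span ideals. This gives the statements on indices. It also shows that the products $\gamma_1^{b_1}\cdots\gamma_j^{b_j}$ are distinct.

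For $\gamma\in\zeta_{i-1}$, the word length of $\gamma^b$ in $\mathcal N$ is $O(b^{1/i})$ \cite{Bass,Gui}. Hence the products with $0\le b_a\le R^{w_a}$ all lie in $\Lambda_j(CR)$.
\end{proof}

We compute Hausdorff dimensions with the usual packing and mass distribution arguments, which give the following.

\begin{lem}\label{lem_haar}
Let $N$ be a Lie group with a proper left-invariant distance that induces its topology. Let $m(r)$ be the left Haar measure of a ball of radius $r$. If $m(r)\ge r^{Q+o(1)}$ as $r\to0$, then $\dimH(N)\le Q$. If $m(r)\le r^{Q+o(1)}$, then $\dimH(N)\ge Q$.
\end{lem}

\subsection{Escape rate}

Let $c_\gamma$ be a shortest loop at $p$ that represents $\gamma\in\pi_1(M,p)$. The escape rate \cite{Pan_es} is
$$E(M,p)=\limsup_{|\gamma|\to\infty}\frac{\max_td(p,c_\gamma(t))}{|\gamma|}\in[0,1/2],$$
and it is $0$ for a finite group. We need one result about it: if $\Ric\ge0$ and $E(M,p)\neq1/2$, then all limit orbits of $\pi_1(M,p)$ are connected (\cite{Pan_cone}; see \cite[Section 2.3]{Pan}).

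\section{Examples}

This section proves Proposition E and is not used later. We use Wei's ansatz \cite{Wei} with suitable warping functions. Power functions were used in this way in \cite{PW} and \cite[Section 3]{Pan}, logarithmic ones in \cite{Pan_es}, and oscillating exponents in \cite{PY}. A comment in the source file of \cite{Pan} indicates that Pan also knew examples with equality in (ii).

Let $\mathsf N$ be a simply connected nilpotent Lie group with a lattice $\Gamma$. Let $e_1,\dots,e_k$ be a basis of its Lie algebra, with $[e_i,e_j]=\sum_ac_{ij}^ae_a$ and $c_{ij}^j=0$ for all $i,j$. Let $\theta_j$ be the dual left-invariant forms. Suppose that smooth functions $\psi_j$ on $[\log2,\infty)$ satisfy
\begin{equation}\label{eq_psi}
\begin{gathered}
1<\psi_j'\le C,\qquad |\psi_j''|\le C(\psi_j'-1),\\
e^{2(\psi_i+\psi_j-\psi_a)}\le C\min_b(\psi_b'-1)\quad\text{whenever } c_{ij}^a\ne0.
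\end{gathered}
\end{equation}
Put $\rho=\sqrt{4+r^2}$, $f=r(1+r^2)^{-1/4}$ and $h_j=\rho\,e^{-\psi_j(\log\rho)}$. On $\tM=\R^{P+1}\times\mathsf N$ consider the smooth complete metric
$$g=dr^2+f^2ds_P^2+g_r,\qquad g_r=\sum_jh_j^2\theta_j^2,$$
where $ds_P^2$ is the round metric on $S^P$. Let $\tp=(0,e)$ and $M=\Gamma\backslash\tM$.

\begin{lem}\label{lem_ric}
If $P$ is large, then $\Ric(g)\ge0$.
\end{lem}

\begin{proof}
Constants in this proof do not depend on $P$. Put $\beta_j=(\psi_j'(\log\rho)-1)/\rho^2$. Then $h_j'/h_j=-r\beta_j$, $|h_j''/h_j|\le C\beta_j$ and $0<\beta_j\le C\rho^{-2}$. Also
$$0<f'\le1,\qquad \frac{rf'}f\ge\frac12,\qquad -\frac{f''}f=\frac{6+r^2}{4(1+r^2)^2}\ge\frac1{4\rho^2}.$$
Since $c_{ij}^j=0$, we have $\nabla_{e_j}e_j=0$ in $(\mathsf N,g_r)$. So the second fundamental form of each level set of $r$ is divergence free, and $\Ric$ has no mixed radial terms. Therefore $\Ric(g)$ is the sum of $\Ric(g_r)$ and a diagonal tensor. In the radial direction, the sphere directions and the direction $e_j$, this tensor has eigenvalues
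\begin{align*}
-P\frac{f''}f-\sum_j\frac{h_j''}{h_j}&\ge\Big(\frac P4-C\Big)\rho^{-2},\\
-\frac{f''}f+(P-1)\frac{1-f'^2}{f^2}-\frac{f'}f\sum_j\frac{h_j'}{h_j}&>0,\\
-\frac{h_j''}{h_j}-P\frac{f'h_j'}{fh_j}-\sum_{i\ne j}\frac{h_i'h_j'}{h_ih_j}&\ge\Big(\frac P2-C\Big)\beta_j.
\end{align*}
The structure constants of the orthonormal frame $e_j/h_j$ are $c_{ij}^a\rho^{-1}e^{\psi_i+\psi_j-\psi_a}$. Hence $|\Ric(g_r)|\le C\min_b\beta_b$ by \eqref{eq_psi}, and the lemma follows.
\end{proof}

For $R\ge2$ let $D_R$ be the diagonal matrix with entries $e^{\psi_j(\log R)}$, and let $\mu_R=D_R^{-1}[D_R\,\cdot,D_R\,\cdot]$. The next lemma uses only that $1\le\psi_j'\le C$ and that the brackets $\mu_R$ are bounded. Both follow from \eqref{eq_psi}.

\begin{lem}\label{lem_boxes}
We have $E(M,p)<1/2$. Moreover, let $(Y,y,G)$ be the cone along $R_i\to\infty$. Pass to a subsequence so that $\mu_{R_i}\to\mu_\infty$ and $\psi_j(\log R_i+s)-\psi_j(\log R_i)\to\psi_j^\infty(s)$. Then $Gy$ is the simply connected group with Lie algebra $(\R^k,\mu_\infty)$, and for all $s\in\R$,
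$$\{d(\exp(v)y,y)\le e^s/C\}\subseteq\{|v_j|\le e^{\psi_j^\infty(s)}\text{ for all }j\}\subseteq\{d(\exp(v)y,y)\le Ce^s\}.$$
\end{lem}

\begin{proof}
Let $R$ be large and let $|v|$ be the maximum norm. If $|v|\le1$, then $\exp(D_Rv)$ moves $\tp$ by at most $CR$: go out to $\rho=R$, follow the one-parameter subgroup, and return.

Conversely, take a path from $\tp$ to $\exp(D_Rv)\tp$ inside $\{\rho\le R\}$ whose $\mathsf N$-component has length at most $\epsilon R$. The $h_j$ are nonincreasing. So this component has length at most $\epsilon$ in the left-invariant metric for which the vectors $D_Re_j$ are orthonormal. Since $\mu_R$ is bounded, it follows that $|v|\le C\epsilon$ when $\epsilon$ is small. In particular, $|v|\le1$ if $\exp(D_Rv)$ moves $\tp$ by at most $R/C$.

Apply both estimates at the scales $e^sR_i$. They show that the maps $v\mapsto\exp(D_{R_i}v)\tp\in R_i^{-1}\tM$ subconverge locally uniformly to a homeomorphism onto the limit orbit of $\mathsf N$, and that the limit map satisfies the stated inclusions. It is a homomorphism for the group law of $\mu_\infty$. Since $\Gamma$ is cocompact in $\mathsf N$, this orbit is $Gy$.

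If $E(M,p)=1/2$, there are minimal geodesics from $\tp$ to $\gamma_i\tp$, of lengths $R_i\to\infty$, that reach $r=(1/2-o(1))R_i$. Their $\mathsf N$-components have length $o(R_i)$. So $\gamma_i=\exp(D_{R_i}v_i)$ with $v_i\to0$. The first estimate, at the scales $e^sR_i$ with $s$ arbitrarily negative, gives $|\gamma_i|=o(R_i)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition E]
(1) Take a homogeneous basis, with $e_j$ of weight $\lambda_j$, and put $\psi_j(s)=\lambda_js$. Then $\mu_R$ is the original bracket. If $V_1=0$, then \eqref{eq_psi} holds. In general $V_1$ is a direct abelian factor on which $h_j=1$, so $\tM$ is the product of a Euclidean space and a manifold to which Lemma \ref{lem_ric} applies. Lemma \ref{lem_boxes} gives the result.

(2) Take a basis adapted to the lower central series, so that $c_{ij}^a\neq0$ implies $w_a\ge w_i+w_j$. Put $\psi_j(s)=w_js+w_j^2\log s$. Then $\psi_j'-1\ge1/s$, and $e^{\psi_i+\psi_j-\psi_a}\le Cs^{-2}$ whenever $c_{ij}^a\ne0$. So \eqref{eq_psi} holds, $\mu_\infty=0$, and $\psi_j^\infty(s)=w_js$.

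(3) The Carnot weights are $2,2,1,1,1,1$. Choose a smooth function $\chi$ with $|\chi'|\le1$, with $\chi''$ bounded, and with $\chi'=(-1)^m$ on $[m^2+1,(m+1)^2]$ for $m\ge1$. Then $\chi(s)=O(\sqrt s)$. Take $\psi_j(s)=\frac65s$ for the four non-central standard basis vectors, and $\frac52s\pm\chi(s)$ for the two central ones. Then \eqref{eq_psi} holds and $\mu_\infty=0$.

For each $T$, the numbers within distance $T$ of a square have density zero. So for every scale distribution, almost every cone arises from a sequence $R_i$ such that the distance from $\log R_i$ to the squares tends to infinity. Such a cone has weights $\frac72,\frac32,\frac65,\frac65,\frac65,\frac65$. Thus $\lambda_2<w_2$.

In a cone along $\log R_i=(2i)^2$, there is a vector $v$ for which $d(\exp(tv)y,y)$ is comparable to $t^{2/3}$ as $t\to0$ and to $t^{2/7}$ as $t\to\infty$. If the orbit were graded, then the largest weight occurring in $v$ would be $\frac32$ and the smallest would be $\frac72$. This is impossible.
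\end{proof}

\section{Asymptotic orbits}\label{sec_orbits}

This section concerns the topology of limit orbits. Subsection \ref{subsec_ae} shows that almost every orbit is connected and simply connected. Subsection \ref{subsec_C} proves Theorem C. Throughout, $(X,x,\Gamma)$ is a covering action with $\Gamma$ nilpotent.

\subsection{Almost every orbit is simply connected}\label{subsec_ae}

Let $\Omega^*\subseteq\Omega$ be the set of cones whose orbit is connected and simply connected. Write $\phi=\phi_{\log2}$ for the map that halves all distances.

\begin{prop}\label{prop_ae}
The set $\Omega^*$ is Borel, and $\nu(\Omega^*)=1$ for every invariant measure $\nu$.
\end{prop}

\begin{proof}
For $\omega=(Y,y,G)$ put
$$a(\omega)=d(y,Gy\setminus G_0y),\qquad b(\omega)=\sup\{d(gy,y)\mid g\in G,\ \langle g\rangle y\text{ is bounded}\}.$$
Since $G_0y$ is open in $Gy$, we have $a\in(0,\infty]$, and $a=\infty$ exactly when $Gy$ is connected. In that case $Gy$ is a connected nilpotent Lie group, and $b$ is the largest distance from $y$ to a point of its maximal torus. So $b<\infty$ on $\{a=\infty\}$, and
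$$\Omega^*=\{a=\infty,\ b=0\}.$$

We check that $a$ and $b$ are Borel. Let $U(r,\epsilon)$ be the set of cones in which every point of $Gy\cap\overline{B_r}(y)$ is joined to $y$ by a finite chain in $Gy$ with steps shorter than $\epsilon$. This set is open. Indeed, let $\omega_i\to\omega\in U(r,\epsilon)$ and let $z_i\in G_iy_i\cap\overline{B_r}(y_i)$. Then $z_i$ subconverges to some $z$, and a chain from $y$ to $z$ yields chains from $y_i$ to $z_i$ for large $i$ in the subsequence. Distinct components of $Gy$ are at distance at least $a(\omega)$ from each other. Hence $\{a>r\}=\bigcap_jU(r,1/j)$.

Next, the set $F(r,R)$ of cones that contain an element $g$ with $d(gy,y)\ge r$ and $\langle g\rangle y\subseteq\overline{B_R}(y)$ is closed. We have $\{b>r\}=\bigcup_jF(r+1/j,j)$.

Finally, $a\circ\phi=a/2$. So the disjoint sets $\{2^j\le a<2^{j+1}\}$, $j\in\Z$, all have the same measure, which must be zero. Thus $a=\infty$ almost everywhere. In the same way, $\{0<b<\infty\}$ is a null set.
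\end{proof}

\subsection{Connected orbits and proof of Theorem C}\label{subsec_C}

We say that a covering action is \emph{asymptotically connected} if all its limit orbits are connected.

\begin{lem}\label{lem_gen}
If $(X,x,\Gamma)$ is asymptotically connected, then there are $m$ and $R_0$ such that $\Gamma(R)\subseteq\Gamma(R/2)^m$ for all $R\ge R_0$. Moreover, for $R\ge R_0$ each element of $\Gamma(R)$ is a product of elements of $\Gamma(R_0)$ whose initial subproducts lie in $\Gamma(mR)$. In particular, $\Gamma$ is finitely generated.
\end{lem}

\begin{proof}
If the first assertion fails, there are $R_i\to\infty$ and $\gamma_i\in\Gamma(R_i)\setminus\Gamma(R_i/2)^i$. In a cone along $R_i$, the points $\gamma_ix$ subconverge to a point of $Gy$. This point is joined to $y$ by a finite chain in $Gy$ with steps shorter than $1/4$. Approximating the chain in $\Gamma x$ gives a contradiction.

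For the second assertion, split the factors repeatedly until they lie in $\Gamma(R_0)$. An initial subproduct is then a product of at most $m$ elements from each of $\Gamma(R/2),\Gamma(R/4),\dots$.
\end{proof}

\begin{lem}\label{lem_cyclic}
If $\Gamma=\langle\gamma\rangle$ is infinite cyclic and asymptotically connected, then every limit orbit is isomorphic to $\R$.
\end{lem}

\begin{proof}
We may assume $R_0\ge|\gamma|$. Let $\beta(R)$ be the largest integer $b$ with $|\gamma^b|\le R$. For $R\ge R_0$ and $j\in\Z_+$ we have
$$\text{(a) } \beta(2R)\le m\beta(R),\qquad\text{(b) } j\beta(R)\le\beta(jR),\qquad\text{(c) } |\gamma^a|\le CR\ \text{ if } |a|\le\beta(R).$$
Here (a) is the first part of Lemma \ref{lem_gen}, and (b) is the triangle inequality. For (c), apply the second part of Lemma \ref{lem_gen} to $\gamma^{\beta(R)}$. The exponents of the initial subproducts go from $0$ to $\beta(R)$ in steps of size at most $\beta(R_0)$, so one of them is within $\beta(R_0)$ of $|a|$.

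Let $(Y,y,G)$ be the cone along $r_i$, and fix a nonprincipal ultrafilter $\mathcal U$. For $z=\lim\gamma^{a_i}x\in Gy$ put
$$\tau(z)=\lim_{\mathcal U}\,a_i/\beta(r_i).$$
This is finite by (a). By (b), it is at most $1/j$ in absolute value if $d(z,y)<1/j$. Hence $\tau$ does not depend on the choice of $a_i$, and it is a continuous homomorphism $Gy\to\R$.

Suppose that $\tau(z)=0$, and let $\epsilon>0$. By (a), $|a_i|\le\beta(\epsilon r_i)$ for infinitely many $i$. Then $d(z,y)\le C\epsilon$ by (c). Thus $\tau$ is injective. Finally, $Gy$ is not a point, because the sequence $|\gamma^a|$ is unbounded and has bounded increments. A nontrivial connected Lie group with an injective continuous homomorphism to $\R$ is isomorphic to $\R$.
\end{proof}

Let $\Gamma$ be asymptotically connected, let $\Lambda$ be a normal subgroup, and let $(Y,y,G,H)$ be a joint cone of $\Gamma$ and $\Lambda$. Under the convergence $r_i^{-1}X/\Lambda\to Y/H$, the orbit of $\Gamma/\Lambda$ converges to the image of $Gy$, which is the quotient group $Gy/Hy$. Every limit orbit of $\Lambda$ or of $\Gamma/\Lambda$ arises from a joint cone. We draw two conclusions.
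\begin{itemize}
\item[(Q1)] The covering action of $\Gamma/\Lambda$ on $X/\Lambda$ is asymptotically connected.
\item[(Q2)] If all limit orbits of $\Gamma/\Lambda$ are simply connected, then $\Lambda$ is asymptotically connected.
\end{itemize}
For (Q2), note that $Gy/(Hy)_0\to Gy/Hy$ is a connected covering whose sheets correspond to the components of $Hy$.

\begin{prop}\label{prop_rank}
If $(X,x,\Gamma)$ is asymptotically connected, then every limit orbit is simply connected and has dimension $\rank(\Gamma)$.
\end{prop}

\begin{proof}
The group is finitely generated by Lemma \ref{lem_gen}. We use induction on its rank $k$. If $k=0$, then $\Gamma$ is finite and the limit orbit is a point. If $k>0$, then $\Gamma$ has an infinite cyclic central subgroup $\Lambda$. By (Q1) and the induction hypothesis, $Gy/Hy$ is always simply connected of dimension $k-1$. By (Q2) and Lemma \ref{lem_cyclic}, $Hy\cong\R$. Hence $Gy$ is simply connected of dimension $k$.
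\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lem_index} we may assume that $\Gamma$ is nilpotent. By (Q1), Proposition \ref{prop_rank} and (Q2), every normal subgroup of an asymptotically connected nilpotent group is asymptotically connected. Every subgroup of a nilpotent group is subnormal. So each $\Lambda\le\Gamma$ is asymptotically connected, and Lemma \ref{lem_gen} and Proposition \ref{prop_rank} apply to it.
\end{proof}

\section{Gradings of asymptotic orbits}\label{sec_grading}

This section proves Theorem A. We assume, as we may, that $\Gamma$ is nilpotent, and we fix an invariant measure $\nu$. For $\omega\in\Omega^*$ let $N_\omega$ be the group $Gy$. Subsection \ref{subsec_cocycle} constructs a linear cocycle over $\phi$ and proves its integrability. Subsection \ref{subsec_grading} derives the grading, and Subsection \ref{subsec_one} treats the vectors of weight one.

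\subsection{The rescaling cocycle}\label{subsec_cocycle}

The points of $\Omega$ are isomorphism classes, so we first choose coordinates on the groups $N_\omega$ in a measurable way. We give $\R^q$ the maximum norm and the standard basis $e_1,\dots,e_q$. A nilpotent Lie bracket $\mu$ on $\R^q$ defines a group law $*_\mu$ by the Baker--Campbell--Hausdorff formula.

\begin{defn}
A \emph{$q$-marking} of $\omega\in\Omega^*$ is a pair $(\mu,\ell)$, with $\mu$ a nilpotent Lie bracket on $\R^q$ and $\ell\in C(\R^q)$, such that:\\
(M1) there is a homomorphism $\iota:(\R^q,*_\mu)\to N_\omega$ with $\ell(v)=d(\iota(v),y)$;\\
(M2) $\ell(v)>0$ for $v\ne0$;\\
(M3) $\ell(e_j)\le1$ for all $j$, and $\ell(v)\ge1$ whenever $|v|>1$.
\end{defn}

The map $\iota$ is continuous and injective. So $q\le\dim N_\omega$, and $\iota$ is an isomorphism if equality holds.

Conversely, a $q$-marking exists whenever $q\le\dim N_\omega$. To see this, take a $q$-dimensional subalgebra of the Lie algebra of $N_\omega$. In it, the set $K=\{v\mid d(\exp(v)y,y)\le1\}$ is a compact neighborhood of $0$. Choose a basis in $K$ whose determinant has the largest absolute value. By Cramer's rule, $K$ lies in the unit cube of this basis, which gives (M3).

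\begin{lem}\label{lem_select}
The $\phi$-invariant set $\Omega_q=\{\omega\in\Omega^*\mid\dim N_\omega=q\}$ is $\nu$-measurable. After removing an invariant null set, there are Borel maps $\omega\mapsto(\mu_\omega,\ell_\omega)$ and $\omega\mapsto A(\omega)\in GL_q(\R)$ on $\Omega_q$ with the following properties. The pair $(\mu_\omega,\ell_\omega)$ is a $q$-marking of $\omega$, the map $A(\omega)$ is a Lie algebra isomorphism from $\mu_\omega$ to $\mu_{\phi\omega}$, and
\begin{equation}\label{eq_cocycle}
\ell_{\phi\omega}(A(\omega)v)=\tfrac12\ell_\omega(v)\qquad\text{for all }v.
\end{equation}
\end{lem}

\begin{proof}
We use the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{Kec}: the projection of a Borel subset of a product of Polish spaces is universally measurable, and the subset has a universally measurable section over it.

Give $C(\R^q)$ the topology of locally uniform convergence. We claim that (M1) is a closed condition on triples $(\omega,\mu,\ell)$ with $\omega\in\Omega^*$. Let $(\omega_i,\mu_i,\ell_i)\to(\omega,\mu,\ell)$, with homomorphisms $\iota_i$. For each $v$ the points $\iota_i(v)$ stay at bounded distance from $y_i$. Let $\iota(v)\in N_\omega$ be their limit along a fixed nonprincipal ultrafilter $\mathcal U$. Then $d(\iota(v),y)=\ell(v)$, and
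$$d\big(\iota(v*_\mu w),\iota(v)\iota(w)\big)=\lim_{\mathcal U}\ell_i\big((-(v*_\mu w))*_{\mu_i}v*_{\mu_i}w\big)=\ell(0)=0.$$
This proves the claim.

Condition (M2) defines a $G_\delta$ set and (M3) a closed set. So the marked cones form a Borel set, and its projection is $\{\dim N_\omega\ge q\}$. Therefore $\Omega_q$ is measurable and carries a measurable choice of markings. This choice is Borel on an invariant Borel subset of full measure in $\Omega_q$.

The markings of $\omega$ and of $\phi\omega$ describe the same group, with distances that differ by the factor $\frac12$. So the Borel set of pairs $(\omega,A)$ with the required properties has nonempty fibers. A second application of the selection theorem gives $A(\omega)$.
\end{proof}

\begin{prop}\label{prop_integrable}
The functions $\log^+\|A\|$ and $\log^+\|A^{-1}\|$ are integrable on $\Omega_q$.
\end{prop}

\begin{proof}
By \eqref{eq_cocycle} and (M3), $\ell_{\phi\omega}(A(\omega)e_j)\le\frac12$, and so $|A(\omega)e_j|\le1$. Thus the entries of $A$ are bounded by $1$, and $\|A^{-1}\|\le C/|\det A|$. It remains to show that $\log|\det A|$ is integrable.

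Let $\vol$ be Lebesgue measure on $\R^q$, and define the finite measurable functions
$$u(\omega)=\log\vol\{\ell_\omega<1\},\qquad \sigma(\omega)=\log\frac{\vol\{\ell_\omega<2\}}{\vol\{\ell_\omega<1\}}.$$
Since $\vol$ is a Haar measure on the doubling space $N_\omega$, we have $0\le\sigma\le C$. By \eqref{eq_cocycle}, $\{\ell_{\phi\omega}<1\}=A(\omega)\{\ell_\omega<2\}$. Hence
$$F:=u\circ\phi-u=\log|\det A|+\sigma\le C'$$
for a constant $C'>0$.

Let $u_t=\max\{-t,\min\{u,t\}\}$ and $F_t=u_t\circ\phi-u_t$. Then $F_t\le C'$, $\int F_t\,d\nu=0$, and $F_t\to F$ pointwise as $t\to\infty$. Fatou's lemma gives $\int(C'-F)\,d\nu\le C'$. So $F$ is integrable, and therefore so is $\log|\det A|$.
\end{proof}

\subsection{Proof of Theorem A(1) and A(2)}\label{subsec_grading}

By Proposition \ref{prop_ae}, it suffices to work on each $\Omega_q$ with $q\ge1$. For $m\in\Z$, let $A^m(\omega)$ be the $m$-th iterate of the cocycle. It is an isomorphism from $\mu_\omega$ to $\mu_{\phi^m\omega}$, and
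\begin{equation}\label{eq_iterate}
\ell_{\phi^m\omega}(A^m(\omega)v)=2^{-m}\ell_\omega(v).
\end{equation}

By Proposition \ref{prop_integrable}, the two-sided multiplicative ergodic theorem applies (\cite{Ose}; see \cite[Sections 3.4 and 4.3]{Arn}). It does not require ergodicity. For almost every $\omega$ it gives a splitting $\R^q=\bigoplus_\lambda V_\lambda(\omega)$, measurable in $\omega$, with $A(\omega)V_\lambda(\omega)=V_\lambda(\phi\omega)$. As $m\to\pm\infty$, the quantity $\frac1m\log_2|A^m(\omega)v|$ tends to $-\lambda$ uniformly on the unit sphere of $V_\lambda(\omega)$, and the projections onto the summands at $\phi^m\omega$ have norms $2^{o(|m|)}$. Together these say that
\begin{equation}\label{eq_met}
|A^m(\omega)v|=2^{o(|m|)}\max_\lambda2^{-m\lambda}|v_\lambda|\qquad\text{as }m\to\pm\infty,\text{ uniformly in }v\neq0.
\end{equation}

For $c\in\Z_+$, let $E_c$ be the set of $\omega$ such that
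$$\{|v|\le1/c\}\subseteq\{\ell_\omega<1\}\qquad\text{and}\qquad|\mu_\omega(v,w)|\le c|v||w|\ \text{ for all }v,w.$$
These measurable sets cover $\Omega_q$. By Birkhoff's theorem, almost every $\omega\in E_c$ returns to $E_c$ with a positive limiting frequency in each time direction. Fix such an $\omega$ that also satisfies \eqref{eq_met}, and write $\ell=\ell_\omega$. Call $m$ \emph{good} if $\phi^m\omega\in E_c$. Since the frequencies exist and are positive, for each $m$ there is a good $m'\le m$ with $m-m'=o(|m|)$.

\emph{Balls and boxes.} By \eqref{eq_iterate} and (M3),
$$\{|A^{m'}(\omega)v|\le1/c\}\subseteq\{\ell<2^{m'}\}\subseteq\{\ell<2^m\}\subseteq\{|A^m(\omega)v|\le1\}.$$
By \eqref{eq_met}, there are therefore numbers $\epsilon_m=o(|m|)$ with
\begin{equation}\label{eq_box}
\{|v_\lambda|\le2^{m\lambda-\epsilon_m}\text{ for all }\lambda\}\subseteq\{\ell<2^m\}\subseteq\{|v_\lambda|\le2^{m\lambda+\epsilon_m}\text{ for all }\lambda\}.
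\end{equation}
Take a nonzero $v\in V_\lambda$ with $\ell(v)<1$. For $m\ge0$, the triangle inequality gives $\ell(2^mv)<2^m$, so $2^m|v|\le2^{m\lambda+\epsilon_m}$. Hence $\lambda\ge1$. As all the $\lambda$ are positive, \eqref{eq_box} gives condition (c) of Definition \ref{def_graded}.

\emph{Brackets.} Let $v\in V_\lambda$ and $w\in V_{\lambda'}$. For good $m$,
$$|A^m(\omega)[v,w]|\le c\,|A^m(\omega)v|\,|A^m(\omega)w|\le 2^{-m(\lambda+\lambda')+o(|m|)}.$$
Suppose that $[v,w]$ has a nonzero component in $V_{\lambda''}$. Then \eqref{eq_met} gives $m(\lambda+\lambda'-\lambda'')\le o(|m|)$ for good $m$. The good integers are unbounded in both directions, so $\lambda''=\lambda+\lambda'$. This proves Theorem A(1).

\emph{Hausdorff dimension.} By \eqref{eq_box}, an $r$-ball in $Gy$ has Haar measure $r^{Q+o(1)}$ as $r\to0$, where $Q=\sum\lambda\dim V_\lambda$. For a nonzero $v\in V_\lambda$, an $r$-ball in the group $\exp(\R v)y$ has Haar measure $r^{\lambda+o(1)}$. Lemma \ref{lem_haar} gives both dimensions. Lift $t\mapsto\exp(tv)$ to a one-parameter subgroup $L$ of $G_0$. Its orbit map is proper and injective, so $L$ is a closed $\R$-subgroup. This proves Theorem A(2).\qed

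\subsection{Proof of Theorem A(3)}\label{subsec_one}

\begin{lem}\label{lem_line}
For almost every $\omega$ and every nonzero $v\in V_1(\omega)$, the curve $t\mapsto\exp(tv)y$ is a line in $Y$, parametrized with constant speed.
\end{lem}

\begin{proof}
We work on the invariant set where $V_1\ne0$. Let $U_r=\{v\in V_1\mid\ell(v)<r\}$, and let $\vol$ be a Lebesgue measure on $V_1$. Since $\ell(2v)\le2\ell(v)$, we have $2U_r\subseteq U_{2r}$. So the measurable function
$$F_r(\omega)=\log_2\frac{\vol(U_{2r})}{\vol(U_r)}-\dim V_1$$
is nonnegative. By \eqref{eq_iterate} and \eqref{eq_box},
$$\sum_{j=0}^{m-1}F_r(\phi^j\omega)=\log_2\frac{\vol(U_{2^mr})}{\vol(U_r)}-m\dim V_1=o(m).$$
Birkhoff's theorem, applied to $\min\{F_r,1\}$, shows that $F_r=0$ almost everywhere.

Fix $\omega$ with $F_r(\omega)=0$ for all rational $r>0$. If $\ell(2v)<2r<2\ell(v)$ for some $v\in V_1$ and rational $r$, then $U_{2r}\setminus2U_r$ contains a neighborhood of $2v$ in $V_1$. This contradicts $F_r(\omega)=0$. Thus $\ell(2v)=2\ell(v)$ on $V_1$.

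For integers $0<j<2^m$ we now have
$$2^m\ell(v)=\ell(2^mv)\le\ell(jv)+(2^m-j)\ell(v).$$
Hence $\ell(jv)=j\ell(v)$. By continuity, $\ell(tv)=|t|\ell(v)$ for all real $t$.
\end{proof}

\begin{proof}[Proof of Theorem A(3)]
By the Cheeger--Colding splitting theorem \cite{CC}, we can write $(Y,y)=(\R^a\times Y',(0,y'))$, where $Y'$ contains no line. Then $\Isom(Y)=\Isom(\R^a)\times\Isom(Y')$, and every line through $y$ lies in $\R^a\times\{y'\}$.

The projection of $G_0$ to $\Isom(\R^a)$ is abelian. We recall the standard argument. Let $(S_1,u_1)$ and $(S_2,u_2)$ lie in a nilpotent subalgebra of $\mathfrak{so}(a)\ltimes\R^a$. Nilpotent subalgebras of $\mathfrak{so}(a)$ are abelian, so the bracket of these elements is the translation $w=S_1u_2-S_2u_1$. By nilpotency, a power of $S_i$ kills $w$. Since $S_i$ is skew-symmetric, $S_iw=0$. Then $|w|^2=\langle u_1,S_2w\rangle-\langle u_2,S_1w\rangle=0$.

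Let $v\in V_1$, and lift $\exp(tv)$ to a one-parameter subgroup $(\alpha_t,\beta_t)$ of $G_0$. By Lemma \ref{lem_line}, $\beta_t$ fixes $y'$. The closure of the projection of $G_0$ to $\Isom(Y')$ is a connected nilpotent Lie group, and $\beta_t$ lies in a compact subgroup of it. So $\beta_t$ is central there. Therefore $(\alpha_t,\beta_t)$ is central in $G_0$, and $v$ is central.

Finally, let $\xi(v)=\frac{d}{dt}\big|_{t=0}\alpha_t(0)$. The map $\xi:V_1\to\R^a$ is linear, and $\alpha_t(0)=t\xi(v)$ by Lemma \ref{lem_line}. Thus $\exp(V_1)y=\xi(V_1)\times\{y'\}$, which is a Euclidean factor of $Y$.
\end{proof}

\section{Hausdorff dimension and orbit growth}\label{sec_dim}

Subsection \ref{subsec_mean} computes the mean Hausdorff dimension of the limit orbit and proves parts (1) and (3) of Theorem B. Subsection \ref{subsec_weights} compares the weights with the Carnot weights.

\subsection{The mean dimension}\label{subsec_mean}

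Let $\Gamma$ be any subgroup of $\pi_1(M,p)$, and put $\kappa(s)=\log\#\Gamma(e^s)$. By \eqref{eq_doubling}, this nondecreasing function satisfies $\kappa(s+1)\le\kappa(s)+C$. In this subsection, $C$ depends only on $n=\dim M$.

For $T\ge0$ and $\omega=(Y,y,G)\in\overline\Omega$, we define two packing functions. Let $P_T^+(\omega)$ be the logarithm of the largest number of points in $Gy\cap B_1(y)$ with pairwise distances greater than $e^{-T}$; here the ball is open. Let $P_T^-(\omega)$ be the logarithm of the largest number of points in $Gy\cap\overline{B_{1/2}}(y)$ with pairwise distances at least $2e^{-T}$. Then
$$0\le P_T^-\le P_T^+\le C(T+1).$$
The function $P_T^+$ is lower semicontinuous, since it is defined by strict inequalities. The function $P_T^-$ is upper semicontinuous, since it is defined by non-strict ones.

Every closed ball of radius $R$ centered in $\Gamma\tp$ contains exactly $\#\Gamma(R)$ orbit points. So
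$$\frac{\#\Gamma(e^s/2)}{\#\Gamma(2e^{s-T})}\le e^{P_T^-(\omega_s)}\le e^{P_T^+(\omega_s)}\le\frac{\#\Gamma(2e^s)}{\#\Gamma(e^{s-T}/2)}.$$
With \eqref{eq_doubling}, this gives
\begin{equation}\label{eq_pack}
\big|P_T^\pm(\omega_s)-\kappa(s)+\kappa(s-T)\big|\le C.
\end{equation}

\begin{prop}\label{prop_mean}
Suppose that the measures $\nu_i$ of Lemma \ref{lem_measure} converge to $\nu$. Then
$$\int\dimH(Gy)\,d\nu=\lim_{i\to\infty}\frac{\kappa(b_i)-\kappa(a_i)}{b_i-a_i}.$$
\end{prop}

\begin{proof}
Let $D_i$ be the quotient on the right. For fixed $T$, as $i\to\infty$,
$$\frac1{b_i-a_i}\int_{a_i}^{b_i}\big(\kappa(s)-\kappa(s-T)\big)ds=\frac1{b_i-a_i}\Big(\int_{b_i-T}^{b_i}\kappa-\int_{a_i-T}^{a_i}\kappa\Big)=TD_i+o(1).$$
By weak convergence and semicontinuity,
$$\limsup_i\int P_T^-\,d\nu_i\le\int P_T^-\,d\nu\le\int P_T^+\,d\nu\le\liminf_i\int P_T^+\,d\nu_i.$$
Combining these with \eqref{eq_pack}, we obtain
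$$\limsup_iD_i-\frac CT\le\int\frac{P_T^+}T\,d\nu\le\liminf_iD_i+\frac CT.$$
By Theorem A, almost every orbit is graded. Its $r$-balls have Haar measure $r^{Q+o(1)}$ with $Q=\dimH(Gy)$, so $P_T^+/T\to\dimH(Gy)$. Let $T\to\infty$ and use bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem B(1) and B(3)]
Part (1) is Proposition \ref{prop_mean} with $a_i=0$.

For (3), let $\mathcal D$ be the supremum. In any cone, $Gy\cap B_1(y)$ is covered by $e^{P_T^+}$ closed balls of radius $e^{-T}$, and $Gy$ is a countable union of translates of this set. So $\dimH(Gy)\le\liminf_TP_T^+/T$. Hence $\mathcal D<\infty$, and there are cones $\omega^i$ and numbers $T_i\to\infty$ with $P^+_{T_i}(\omega^i)\ge(\mathcal D-o(1))T_i$.

By lower semicontinuity and \eqref{eq_pack}, there are $s_i\ge T_i$ with
$$\kappa(s_i)-\kappa(s_i-T_i)\ge(\mathcal D-o(1))T_i.$$
Let $\nu'$ be an invariant measure obtained from the intervals $[s_i-T_i,s_i]$. Proposition \ref{prop_mean} gives $\int\dimH(Gy)\,d\nu'\ge\mathcal D$. Thus $\nu'$-almost every cone has a graded orbit of dimension $\mathcal D$.
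\end{proof}

\subsection{Proof of Theorem B(2) and Corollary D}\label{subsec_weights}

\begin{lem}\label{lem_sub}
Let $Gy$ be graded, and let $N'$ be a closed connected subgroup of $Gy$ of dimension $q$. Then $\dimH(N')\le\lambda_1+\dots+\lambda_q$.
\end{lem}

\begin{proof}
Take a homogeneous basis $e_1,e_2,\dots$ of the Lie algebra of $Gy$, with $e_a$ of weight $\lambda_a$. By row reduction, the Lie algebra of $N'$ has a basis $v_1,\dots,v_q$ with $v_a\in\mathrm{span}\{e_b\mid b\ge a\}$. For $r\le1$ and $b\ge a$ we have $r^{\lambda_a}\le r^{\lambda_b}$. So $\|\sum t_av_a\|\le Cr$ whenever $|t_a|\le r^{\lambda_a}$ for all $a$. By Definition \ref{def_graded}(c), an $r$-ball in $N'$ has Haar measure at least $r^{\lambda_1+\dots+\lambda_q+o(1)}$. Now apply Lemma \ref{lem_haar}.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Let $\Lambda_j$ be the subgroups from Lemma \ref{lem_chain}. Form the averages \eqref{eq_scale} with all the groups $\Gamma,\Lambda_1,\dots,\Lambda_k$ at once. After passing to a subsequence, they converge to a measure $\hat\nu$ on the joint cones $(Y,y,G,H_1,\dots,H_k)$. Its marginal for $\Gamma$ is $\nu$, and its marginal for $\Lambda_j$ is a scale distribution of $\Lambda_j$. By Theorem B(1) and Lemma \ref{lem_chain},
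\begin{equation}\label{eq_Hj}
\int\dimH(H_jy)\,d\hat\nu\ge w_1+\dots+w_j.
\end{equation}
By Theorem A and Lemmas \ref{lem_index} and \ref{lem_group}, in almost every joint cone
\begin{equation}\label{eq_chain}
\{y\}\subseteq H_1y\subseteq\dots\subseteq H_ky=Gy
\end{equation}
is a chain of closed connected subgroups of a graded orbit.

Each inclusion in \eqref{eq_chain} is strict. To see this, consider the function $\gamma\mapsto d(\gamma\tp,\Lambda_{j-1}\tp)$ on $\Lambda_j$. It is unbounded, because $\Lambda_{j-1}$ has infinite index and the action is properly discontinuous. It changes by a bounded amount under right multiplication by an element of a finite generating set. So if the cone is taken along $r_i$, the function takes a value $r_i+O(1)$. After left multiplication by an element of $\Lambda_{j-1}$, we may assume that this distance is attained at $\tp$. In the limit we obtain a point of $H_jy$ at distance $1$ from the preceding orbit.

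The dimension therefore increases at each step of \eqref{eq_chain}. This gives $\delta\ge0$ and
\begin{equation}\label{eq_dimHj}
\dim(H_jy)\le\dim(Gy)-(k-j)=j+\delta.
\end{equation}
By Lemma \ref{lem_sub}, $\dimH(H_jy)\le\lambda_1+\dots+\lambda_{j+\delta}$ almost everywhere. The result now follows from \eqref{eq_Hj}.
\end{proof}

\begin{proof}[Proof of Corollary D]
By \eqref{eq_Hj} with $j=1$, we have $\dimH(H_1y)\ge l$ on a set of joint cones of positive measure. Choose one in which all the orbits satisfy Theorem A. Since $\Lambda_1$ is cyclic, $H_1$ is abelian. So its identity component is a product $L\times T$, where $L\cong\R^q$ is closed and $T$ is a torus. The group $H_1y$ is simply connected, so $T$ fixes $y$. Thus $Ly=H_1y$ and $q=\dim(H_1y)$. Now (1) follows from \eqref{eq_dimHj}.

In the same cone, Lemma \ref{lem_sub} gives $l\le(1+\delta)\lambda_1$. So (2) follows from Theorem A(2).

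Part (3) follows from Theorem B(2) with $j=k$. For its last inequality, note that each of $1,\dots,l$ is a Carnot weight of $\Gamma$, and that $1$ occurs at least twice because $l\ge2$.
\end{proof}

\end{document}
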